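# Higman's embedding theorem for string diagrams: one extra colour is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which diagrammatic calculi have a finite equational axiomatisation with auxiliary generators. A finitely generated prop embeds in a finitely presented prop exactly when its equality is recursively enumerable, and one additional wire colour always suffices. That colour cannot be avoided: some one-coloured prop with decidable word problem embeds in no finitely presented one-coloured prop. This answers a question of Jeandel, which he attributes to Lawvere, in the negative. No additional colour is needed for one-sorted algebraic theories, or for calculi with a faithful nontrivial semantics in relations or matrices. Finally, we show that the automata calculus of Piedeleu and Zanasi is incomplete for its full language, and that no finite extension by finite-state generators and axioms repairs it.

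## 1. Introduction

Regular expressions have no finite equational basis [Re, Co]. Piedeleu and Zanasi [PZ21] proposed to overcome this using string diagrams with an auxiliary red wire. Their journal version [PZ23] corrects a mistaken completeness claim of [PZ21]. It gives a different finite calculus, KDA, which has four auxiliary generators and is complete for the diagrams that represent automata. We address three questions.

1. Automata and allegories have no finite basis in their usual syntax, yet both have finite diagrammatic axiomatisations. Can this be understood in general? This is asked in [PZ21, §6].
2. Given a one-coloured prop with finitely many generators and a recursive set of equations, can the equations always be replaced by finitely many, at the price of adding generators? Jeandel [Je, §1] records this as an open question of Lawvere. Lawvere [La] asked it in particular for the category of one-sorted algebraic theories.
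3. Is KDA complete for its full language, including the auxiliary generators? This is left open in [PZ23].

### Previous results

Higman [Hi] proved that a finitely generated group embeds in a finitely presented group if and only if it is recursively presented. Analogues hold for semigroups [Mu], for first-order theories [Kl, CV] and for data types [BT].

The closest result is due to Bergstra and Heering [BH]. A data type with recursively enumerable equational theory has a finite specification, with hidden sorts and functions, that proves all its valid open equations. This concerns terms, whose variables can be copied and discarded.

For string diagrams, the results I know treat individual theories, including conjunctive queries [BSS], automata [PZ23] and first-order logic [BDHS]. Pratt's action algebras [Pr] give an earlier finite basis for regular expressions with auxiliary operations.

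### New results

All props have finitely many colours, and embeddings send colours to colours.

**Theorem A.** *A finitely generated prop $P$ embeds in a finitely presented prop if and only if it is recursively presented. One additional colour always suffices. If $P$ has morphisms $I\to X$ and $X\to I$ for every colour $X$, the embedding can also be made full.*

**Theorem B.** *There is a one-coloured prop with nine generators and decidable word problem that embeds in no finitely presented one-coloured prop.*

In a monoidal category with zero morphisms, call an object $X$ *nondegenerate* if there are $\eta:I\to X$ and $\delta:X\to I$ such that $\eta\delta=1_I$, and $h\otimes1_X=h\otimes\delta\eta$ holds only for $h=0$. Composition is written from left to right.

**Theorem C.**

(i) *Let $P$ be a recursively presented prop. Suppose it has a faithful model in a compact closed category with zero morphisms, in which some colour is nondegenerate. Then $P$ embeds in a finitely presented prop with the same colours.*

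(ii) *Every recursively enumerable equational theory in a finite one-sorted signature has a finitely based conservative extension in a finite one-sorted signature.*

The following objects are nondegenerate:

- a set with at least two elements, in the category of relations;
- a preorder containing some $x\not\le y$, in the category of monotone relations;
- a space of dimension at least two, in the category of finite-dimensional vector spaces.

In the first two cases, take $\eta$ and $\delta$ to be the full relations.

**Theorem D.** *Consider the full language of [PZ23] over a nonempty finite alphabet $\Sigma$, with its semantics in monotone relations between languages.*

(i) *No finite set of sound equations and inequations derives all its valid equations. This remains true after adding finitely many generators whose semantics is definable in monadic second-order logic (MSO) over the tree $\Sigma^*$. In particular, KDA is incomplete for its full language.*

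(ii) *After adding finitely many generators interpreted by suitable monotone relations between languages, finitely many sound equations derive all valid equations of the original language.*

Theorem A answers question 1: the only obstruction is computability. It applies, for example, to concurrent Kleene algebra without parallel iteration and to NetKAT over a fixed finite set of packets, the extensions suggested in [PZ21]. It rules out the context-free extension sketched there, because equivalence of context-free grammars over two letters is not recursively enumerable. By Theorem C(ii), auxiliary operations give the same power to ordinary terms.

Theorems B and C(ii) answer question 2, negatively for props and positively for algebraic theories. Theorem D answers question 3.

The finite axiomatisations constructed here encode computations and are not intended for hand calculation. They are complete for the original diagrams. When the embedding is full, they also reduce every diagram whose boundary has only original colours to an original diagram.

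## 2. Conventions

A *prop* with colour set $C$ is a strict symmetric monoidal category whose objects are the words over $C$. The unit is $I$ and the symmetry is $\sigma$. The composite $fg$ means "first $f$, then $g$", and composition binds more tightly than $\otimes$.

A *diagram* is a morphism of the free prop on a set of generators. Equivalently, it is an acyclic graph of boxes and wires, up to isomorphism [JS]. Two diagrams are equal modulo a set of relations when they are connected by steps
$$x(1\otimes l)y\;\leftrightarrow\; x(1\otimes r)y,$$
where $l=r$ is a relation.

A prop is *recursively presented* if it has finitely many generators and a recursively enumerable (r.e.) set of defining relations. Equivalently, it is finitely generated and equality of diagrams is r.e.

An *embedding* is a faithful strict symmetric monoidal functor that sends colours injectively to colours. A *model* is a strong symmetric monoidal functor. We suppress coherence isomorphisms. *Zero morphisms* are required to be absorbing for both composition and tensor.

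Call a symmetric monoidal category *distributive* if it has countable coproducts and $\otimes$ preserves them in each variable. Sets with functions, and preorders with monotone relations, are examples. In both, coproducts are disjoint unions.

We use the following standard completion. Let $\mathcal T$ be a symmetric monoidal category with zero morphisms; these can be adjoined freely if absent. The objects of $\mathrm{Mat}(\mathcal T)$ are countable families of objects of $\mathcal T$. A morphism $(Y_i)\to(Y'_j)$ is a matrix whose $(i,j)$ entry is a set of nonzero morphisms $Y_i\to Y'_j$. Composition and tensor are given by
$$(MN)_{ik}=\bigcup_j\{fg: f\in M_{ij},\ g\in N_{jk}\}\setminus\{0\},$$
$$(M\otimes N)_{(i,k),(j,l)}=\{f\otimes g: f\in M_{ij},\ g\in N_{kl}\}\setminus\{0\}.$$

This category is distributive, with disjoint unions of families as coproducts. Matrices of empty sets are zero morphisms. The functor $f\mapsto\{f\}\setminus\{0\}$ is symmetric monoidal and faithful. If $\mathcal T$ is compact closed, so is $\mathrm{Mat}(\mathcal T)$, using diagonal matrices of cups and caps.

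## 3. One extra colour suffices

We prove Theorem A. Equality in a finitely presented prop is r.e., and so is equality in any finitely generated subprop. This gives one direction.

For the other, let $P$ be recursively presented. As in [BH], we build an interpreter and express all the relations by one equation. Since wires cannot be copied or discarded, we store them on stacks.

### 3.1 Stacks and recursive definitions

For each colour $X$, fix diagrams $\eta_X:I\to X$ and $\delta_X:X\to I$. Where $P$ has no such diagram, add a new generator with no relations. We call these the *defaults*. The colours of $P$ are *black*, as are the diagrams built from its generators and the defaults.

Add a *red* colour $U$. Let $A=C\sqcup\{*\}$. Put $|X|=X$ for $X\in C$ and $|*|=I$, and extend this notation to words over $A$ by tensor product. Add generators
$$\mathsf{nil}:I\to U,\qquad \mathsf{push}_x:U\otimes|x|\to U\quad(x\in A).$$
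For $w\in A^*$, define $\kappa_w:|w|\to U$ by $\kappa_\varepsilon=\mathsf{nil}$ and $\kappa_{wx}=(\kappa_w\otimes1)\mathsf{push}_x$. The *numeral* $\bar n:I\to U$ is $\kappa_{*^n}$.

A *definition* adds a generator $F:U\otimes Y\to Y'$, the equation $(\mathsf{nil}\otimes1)F=D_\varepsilon$, and, for each $x\in A$, exactly one of the equations
$$(\mathsf{push}_x\otimes1)F=D_x,\qquad\quad (\mathsf{push}_x\otimes1)F=(1_U\otimes E_x)F.$$
Here $D_\varepsilon$, $D_x$ and $E_x:|x|\otimes Y\to Y$ are diagrams in earlier generators.

A *pattern* for an object $Y$ is a tensor product containing an identity for each black wire of $Y$ and some $\kappa_w$ for each red wire.

**Lemma 1.** *After any finite sequence of definitions, the following hold.*

(a) *For every diagram $D:Y\to Y'$ and pattern $\kappa$ for $Y$, one can derive $\kappa D=f\kappa'$ for some black diagram $f$ and pattern $\kappa'$.*

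(b) *Every interpretation of the black generators in a distributive category extends to an interpretation that satisfies the definitions. In it, $U=\coprod_{w\in A^*}|w|$, with injections $\kappa_w$.*

*Proof.* (a) The property is preserved by composition and tensor. It holds for identities, symmetries, black generators, $\mathsf{nil}$ and $\mathsf{push}_x$.

For a defined generator $F$, use induction first on the order of definitions and then on the length of the word on its first input. The nonrecursive clauses follow from the outer induction. In a recursive clause, the outer induction applied to $E_x$ gives
$$(\kappa_{wx}\otimes\kappa)F=\big(\kappa_w\otimes(1\otimes\kappa)E_x\big)F=(1\otimes f)(\kappa_w\otimes\kappa')F,$$
and the inner induction applies.

(b) Interpret $\mathsf{nil}$ by the injection of the empty word. Let $\mathsf{push}_x$ be the injection of $wx$ on the summand $|w|\otimes|x|$. Define $F$ through its components $F_w:|w|\otimes Y\to Y'$. Set $F_\varepsilon=D_\varepsilon$, and let $F_{wx}$ be $(\kappa_w\otimes1)D_x$ or $(1\otimes E_x)F_w$, according to the clause for $x$. The equations then hold on every summand. ∎

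We need two kinds of definition. First, $\mathsf{pop}_X:U\to U\otimes X$ is defined by
$$\mathsf{push}_X\,\mathsf{pop}_X=1,\qquad \mathsf{push}_y\,\mathsf{pop}_X=\mathsf{push}_y\otimes\eta_X\ \ (y\ne X),\qquad \mathsf{nil}\,\mathsf{pop}_X=\mathsf{nil}\otimes\eta_X.$$

Second, for a diagram $E:Y\to Y$, define $\mathsf{rep}_E:U\otimes Y\to Y$ by $D_\varepsilon=1_Y$ and the recursive clauses $E_*=E$ and $E_X=\delta_X\otimes1_Y$. If $w$ contains $n$ stars, induction gives
$$(\kappa_w\otimes1)\,\mathsf{rep}_E=\delta_w\otimes E^n, \tag{3.1}$$
where $\delta_w:|w|\to I$ is a tensor product of defaults. Put
$$\mathsf{del}=\mathsf{rep}_{1_I},\qquad \mathsf{num}=(1\otimes\mathsf{nil})\,\mathsf{rep}_{\mathsf{push}_*},\qquad \mathsf{copy}=(1\otimes\mathsf{nil}\otimes\mathsf{nil})\,\mathsf{rep}_{\mathsf{push}_*\otimes\mathsf{push}_*}.$$
By (3.1), $\bar n\,\mathsf{del}=1_I$, $\ \bar n\,\mathsf{copy}=\bar n\otimes\bar n$, and $\kappa_w\,\mathsf{num}=\delta_w\bar n$.

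**Lemma 2.** *Let $e_1,\dots,e_m:Z\to Z$ be diagrams, and let $(v_n)$ be a primitive recursive sequence of words in them. After finitely many definitions there is a diagram $T:U\otimes Z\to Z$ such that $(\bar n\otimes1)T=v_n$ is derivable for every $n$.*

*Proof.* Call $\varphi:\mathbb N^i\to\mathbb N^j$ *representable* if, after finitely many definitions, some diagram provably sends each tuple of numerals to its image under $\varphi$. Zero, successor, identity, copying, deleting and swapping are representable. Representable functions are closed under composition and products. By (3.1), they are closed under iteration $(n,\vec x)\mapsto\varphi^n(\vec x)$.

A primitive recursion with base $f$ and step $g$ is obtained by iterating
$$(k,y,\vec x)\mapsto(k+1,\ g(k,y,\vec x),\ \vec x)$$
from $(0,f(\vec x),\vec x)$. So all primitive recursive functions are representable (compare [PR]).

Number the letters of $v_n$ from $0$. Let $\chi_j(n,k)$ be $1$ if letter $k$ is $e_j$, and $0$ otherwise. Define an endomorphism $E$ of $U\otimes U\otimes Z$ as follows. First compute
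$$(n,k)\mapsto\big(n,\ k+1,\ \chi_m(n,k),\dots,\chi_1(n,k)\big).$$
Then apply $\mathsf{rep}_{e_1},\dots,\mathsf{rep}_{e_m}$ in turn to the last remaining numeral wire and $Z$. If $e$ is letter $k$ of $v_n$, then
$$(\bar n\otimes\bar k\otimes1)E=\bar n\otimes\overline{k+1}\otimes e.$$
Let $T$ compute $n\mapsto(\mathrm{length}(v_n),n,0)$, apply $\mathsf{rep}_E$, and delete the two remaining numerals. ∎

### 3.2 From diagrams to words

For a black object $Y$, define $\mathsf{push}_Y$ and $\mathsf{pop}_Y$ to be $1_U$ when $Y=I$, and otherwise by
$$\mathsf{push}_{Y\otimes X}=(\mathsf{push}_Y\otimes1)\mathsf{push}_X,\qquad \mathsf{pop}_{Y\otimes X}=\mathsf{pop}_X(\mathsf{pop}_Y\otimes1).$$
Then $\mathsf{push}_Y\,\mathsf{pop}_Y=1$. Put $Z=U\otimes U$. For a black diagram $f:Y\to Y'$, set
$$f^\circ=\mathsf{pop}_Y(1_U\otimes f)\mathsf{push}_{Y'},\qquad \hat f=f^\circ\otimes1_U:Z\to Z.$$

**Lemma 3.** *There is a finite set of diagrams $Z\to Z$ with the following property: from any diagram $f$ of $P$, one can compute a word in them that is provably equal to $\hat f$. For parallel $f$ and $g$, the equation $\hat f=\hat g$ implies $f=g$.*

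*Proof.* The following diagrams move one wire between the two stacks:
$$\mathsf{out}_X=(\mathsf{pop}_X\otimes1)(1\otimes\sigma_{X,U}\mathsf{push}_X),\qquad \mathsf{in}_X=(1\otimes\mathsf{pop}_X\sigma_{U,X})(\mathsf{push}_X\otimes1).$$
For $f:Y\to Y'$ and a black object $W$, cancelling pushes against pops gives
$$\widehat{1_I}=1_Z,\qquad \widehat{fg}=\hat f\hat g,\qquad \widehat{f\otimes1_X}=\mathsf{out}_X\,\hat f\,\mathsf{in}_X,\qquad \widehat{1_W\otimes f}=\widehat{1_{W\otimes Y}}\,\hat f.$$
The first and third formulas give words for all identities. Every other diagram is a composite of terms $1\otimes g\otimes1$, where $g$ is a generator or a crossing of two wires. So the finitely many $\hat g$, $\mathsf{out}_X$ and $\mathsf{in}_X$ suffice.

The last assertion follows from
$$f^\circ=(1\otimes\mathsf{nil})\,\hat f\,(1\otimes\mathsf{del}),\qquad f=(\mathsf{nil}\otimes1)\,\mathsf{push}_Y\,f^\circ\,\mathsf{pop}_{Y'}(\mathsf{del}\otimes1).\qquad∎$$

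### 3.3 The finite presentation

Translate the defining relations of $P$, including at least one trivial relation, by Lemma 3. The resulting set of pairs of words is nonempty and r.e., so it has a primitive recursive enumeration $(v_n,v'_n)$. Let $T$ and $T'$ be the corresponding diagrams from Lemma 2.

Let $Q$ be generated by the black generators, $\mathsf{nil}$, the $\mathsf{push}_x$, and the finitely many defined generators used above. Its relations are the definitions and the single further equation
$$(\mathsf{num}\otimes1_Z)\,T=(\mathsf{num}\otimes1_Z)\,T'. \tag{3.2}$$
Precomposing with $\bar n\otimes1$ gives $v_n=v'_n$. By Lemma 3, every relation of $P$ holds in $Q$. We obtain a functor $P\to Q$.

**Proposition 4.** *Every model of $P$ in a distributive category, together with any values for the newly added defaults, extends to a model of $Q$ with $U=\coprod_w|w|$.*

*Proof.* By Lemma 1(b), only (3.2) needs checking. Let $w$ contain $n$ stars. On the summand $|w|\otimes Z$, the two sides are $\delta_w\otimes v_n$ and $\delta_w\otimes v'_n$. By the definitions alone, these equal $\delta_w\otimes\hat l$ and $\delta_w\otimes\hat r$ for some relation $l=r$ of $P$. They therefore agree in the model. ∎

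Apply the proposition to the faithful model of $P$ in $\mathrm{Mat}(P)$, sending newly added defaults to zero. This model factors through $Q$, so $P\to Q$ is faithful.

If all defaults belong to $P$, then Lemma 1(a) gives fullness, since the only pattern for a black object is its identity. This proves Theorem A. ∎

## 4. The extra colour is necessary

We prove Theorem B. Objects are now natural numbers, called *widths*. We write $1$ for the identity of one wire and $\sigma$ for $\sigma_{1,1}$.

### 4.1 The prop

Let $P$ have generators
$$a,c:1\to1,\qquad b:2\to2,\qquad u:1\to2,\qquad d:2\to1,\qquad s,t,p,q:0\to0.$$
Put
$$L_j=c\,a^j\,u\,b^j\,d\,c,\qquad R_j=c\,u\,b^j\,d\,a^j\,c.$$
The relations are the following, for all $j\ge1$:

- **(R1)** $s\otimes\sigma=s\otimes1_2$
- **(R2)** $t\otimes\sigma_{2,2}=t\otimes1_4$
- **(R3)** $p\otimes1_4=q\otimes1_4$
- **(R4)** $p^j\otimes ub^jd=q^j\otimes ub^jd$
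- **(R5)** $L_j=R_j$

Each relation preserves the number of boxes. There are finitely many diagrams of a given type and size, and finitely many relations apply to them. Hence the word problem is decidable.

Relation (R5) carries $a^j$ across a stretch of width two. We will show that, in a finitely presented one-coloured extension, this stretch must stay long throughout every derivation of (R5), for almost all $j$. The information that can cross it then lies in a finitely generated abelian group, which is too small.

### 4.2 Paths and moves

We use the standard description of a presented prop by layers [Laf, GM]. A *layer* is a term $1_i\otimes g\otimes1_k$, where $g$ is a generator or $\sigma$. A *path* is a composable sequence of layers. Fix a path for each side of each relation.

Two paths represent the same morphism exactly when they are connected by *moves*. A move replaces a consecutive subpath using one of the following rules, with identity wires added on either side:

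- interchange of two consecutive layers acting on disjoint wires;
- a law of the symmetry: $\sigma\sigma=1_2$, the braid law, or sliding one generator across a wire;
- a defining relation.

In a finite presentation, only finitely many layers and rule instances have a given source width.

### 4.3 Three facts about $P$

An *$a$-chain* in a diagram is a maximal nonempty sequence of $a$-boxes, each wired into the next. Let $F$ be the monoid of diagrams $2\to2$ generated by $b$ and by all $dvu$ with $v\in\{a,c\}^*$.

**Lemma 5.** *In $P$:*

(a) $(L_j\otimes L_j)\sigma\ne L_j\otimes L_j$.

(b) *If $1\le i<j$, then $s\otimes p^i\otimes L_j\otimes1\ne s\otimes q^i\otimes L_j\otimes1$.*

(c) *If $f,g\in F$ and $t\otimes f\otimes1_2=t\otimes g\otimes1_2$, then $f$ and $g$ have the same multiset of lengths of $a$-chains.*

*Proof.* (a) Interpret the wire as a two-element set in the category of relations. Let $s,t$ be empty and let $a,b,c,p,q$ be identities. Let $u$ be the diagonal and $d$ the first projection. All relations hold, $L_j$ is the identity, and $\sigma$ is not.

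(b) Consider the paths from width $2$ that satisfy both of the following conditions:

- they contain no $t$, no $q$, and exactly $i$ occurrences of $p$;
- their occurrences of $u,b,d$, read in order, spell $ub^jd$.

Such a path has width $3$ between $u$ and $d$, and width $2$ elsewhere. We check that this set of paths is closed under moves.

The symmetry laws, (R1) and (R5) preserve both conditions. Relations (R2) and (R3) need width at least $4$, so they do not apply. An instance of (R4) must have index $j$, because it contains the unique $u$, the unique $d$ and everything between them. It would then need $j>i$ occurrences of $p$ or of $q$, so it does not apply either.

An interchange could violate the conditions only by exchanging $u$ with a following $b$, or $b$ with a following $d$. The first needs width at least $3$ before $u$. The second needs width at least $4$. Neither is available.

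The left side of (b) has a path in this set, whereas the displayed right side contains $q$. So they are not connected by moves.

(c) Assign weight $2$ to the ports of $a$ and $c$, to the input of $u$, and to the output of $d$. Assign weight $1$ to all other ports, including boundary ports. Call a diagram $4\to4$ *balanced* if it contains none of $s,p,q$ and each wire joins ports of equal weight. The diagram $t\otimes f\otimes1_2$ is balanced.

Each generator has equal total input and output weight. Hence in any factorisation of a balanced diagram, the wires in the middle have total weight $4$. An application of (R2) therefore permutes exactly four wires, each of weight $1$. It preserves balance and does not affect $a$-chains.

An application of (R5) also preserves balance and chain lengths, because on both sides $a^j$ lies between two boxes other than $a$. No other relation applies. ∎

### 4.4 Proof of Theorem B

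Suppose that $P$ embeds in a finitely presented one-coloured prop $Q$. After adding finitely many generators with defining equations, we may assume that the generators of $P$ are generators of $Q$. From now on, paths and moves are those of $Q$. Lemma 5 remains true in $Q$ by faithfulness.

**Two commutative monoids.** Put $z_1=s$ and $z_2=t$. For $k\in\{1,2\}$, define a congruence on the monoid $Q(k,k)$ by
$$f\sim_k g\iff z_k\otimes f\otimes1_k=z_k\otimes g\otimes1_k.$$
Naturality of the symmetry, together with (R1) or (R2), gives $z_k\otimes g\otimes1_k=z_k\otimes1_k\otimes g$. Composing with $f\otimes1_k$ on either side gives
$$z_k\otimes fg\otimes1_k=z_k\otimes f\otimes g=z_k\otimes gf\otimes1_k. \tag{4.1}$$
So $M_k=Q(k,k)/{\sim_k}$ is commutative. We write it additively, with classes $[f]$.

**Step 1. For $j\ge2$, every path for $L_j$ visits only widths $1$ and $2$, and rises from $1$ to $2$ at most once.**

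Suppose the path visits $0$. Then $L_j=fg$ with $g:0\to1$. Naturality gives $(g\otimes g)\sigma=g\otimes g$, contradicting Lemma 5(a).

By (R3) and Lemma 5(b) with $i=1$, the morphism $s\otimes L_j\otimes1$ cannot factor through any width $\ge4$. So the path cannot visit a width $\ge3$.

Suppose it rises twice. Then $L_j=fg$, where both $f,g:1\to1$ factor through width $2$. By (4.1), $s\otimes L_j\otimes1=s\otimes f\otimes g$, which factors through width $4$. This is again impossible.

Thus a path for $L_j$ either stays at width $1$, or has a unique decomposition
$$\alpha\; e\;\beta\; e'\;\gamma. \tag{4.2}$$
Here $\alpha$ and $\gamma$ consist of layers $1\to1$, $\beta$ consists of layers $2\to2$, and $e:1\to2$ and $e':2\to1$ are single layers.

Choose $\ell$ to bound the lengths of both sides of all rule instances with source width at most $2$. Call $j\ge2$ *good* if every path for $L_j$ has the form (4.2) with $\beta$ longer than $\ell$.

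**Step 2. All but finitely many $j$ are good.**

There are finitely many layers $1\to1$, and finitely many paths $e\beta e'$ with $\beta$ of length at most $\ell$. If $j\ge2$ is not good, then $[L_j]\in M_1$ is a nonnegative integer combination of their classes.

Suppose this happens for infinitely many $j$. By Dickson's lemma, there are $i<j$ such that the coefficient vector for $i$ is componentwise at most the one for $j$. Hence $L_j\sim_1L_ih$ for some $h:1\to1$. Relation (R4) gives $p^i\otimes L_i=q^i\otimes L_i$, so
$$s\otimes p^i\otimes L_j\otimes1=s\otimes p^i\otimes L_ih\otimes1=s\otimes q^i\otimes L_ih\otimes1=s\otimes q^i\otimes L_j\otimes1.$$
This contradicts Lemma 5(b).

**Step 3. An invariant of derivations.**

Let $[F]$ be the image of $F$ in $M_2$, and put
$$N=\{x\in M_2: x+y\in[F]\text{ for some }y\in M_2\}.$$
This is a submonoid that contains every summand of each of its elements. Let $G$ be its Grothendieck group. Let $H\le G$ be generated by those classes of layers $2\to2$ that lie in $N$. The group $H$ is finitely generated.

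Fix a good $j$. For a path (4.2) representing $L_j$, call $d\alpha e$ its *head* and $e'\gamma u$ its *tail*. Both have type $2\to2$, and
$$[\text{head}]+[\beta]+[\text{tail}]=[dL_ju]\in[F].$$
So the head, the tail and every layer of $\beta$ have classes in $N$. In $G/H$, the sum $[\text{head}]+[\text{tail}]$ is therefore independent of the path.

A move replaces at most $\ell$ consecutive layers. Since $\beta$ is longer than $\ell$, the move leaves the prefix $\alpha e$ or the suffix $e'\gamma$ intact. It thus preserves the head or the tail. Their sum in $G/H$ is constant, so it preserves both classes in $G/H$.

The paths $L_j$ and $R_j$ are connected by moves. Comparing their heads gives
$$\xi_j:=[dca^ju]-[dcu]\in H\qquad\text{for every good }j.$$

**Step 4. The elements $\xi_j$, for $j\ge1$, are linearly independent in $G$.**

Suppose $\sum n_j\xi_j=0$. Moving negative terms to the other side gives $[f]=[g]$ in $G$ for some $f,g\in F$. For each $j$, the number of $a$-chains of length $j$ in $f$, minus the number in $g$, is $n_j$.

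Equality in $G$ means that $[f]+x=[g]+x$ in $N$ for some $x\in N$. By the definition of $N$, we can add a further element and assume $x=[h]$ with $h\in F$. Then $fh\sim_2gh$, and Lemma 5(c) gives $n_j=0$ for all $j$.

By Steps 2–4, the finitely generated abelian group $H$ contains infinitely many independent elements. This contradiction proves Theorem B. ∎

## 5. When the extra colour can be removed

We return to the embedding $P\to Q$ of Section 3.

**Lemma 6.** *Suppose $Q$ has a model $M$ that is faithful on $P$ and in which $U$ is a retract of a black colour $X$. Then $P$ embeds in a finitely presented prop $Q'$ with the same colours as $P$. The restriction of $M$ to $P$ extends to $Q'$.*

*Proof.* Write $D^\flat$ for the diagram $D$ with $U$ recoloured as $X$. The generators of $Q'$ are the $g^\flat$, for $g$ a generator of $Q$, and one more generator $e:X\to X$. For an object $Y$ of $Q$, let $e_Y$ apply $e$ to each formerly red wire and the identity to the others. Impose the relations
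$$ee=e,\qquad e_Yg^\flat=g^\flat=g^\flat e_{Y'},\qquad e_Yl^\flat=e_Yr^\flat,$$
for all generators $g:Y\to Y'$ and all relations $l=r:Y\to Y'$ of $Q$.

By induction, $e_YD^\flat=D^\flat e_{Y'}$ for every diagram $D:Y\to Y'$. Hence $D\mapsto e_YD^\flat$ preserves composition and tensor. It therefore sends diagrams equal in $Q$ to diagrams equal in $Q'$. It fixes black diagrams, so it induces a functor $P\to Q'$.

In the model, let $\iota:U\to X$ and $\pi:X\to U$ satisfy $\iota\pi=1_U$. Define $\iota_Y$ and $\pi_Y$ wire by wire, as for $e_Y$. Interpret $e$ by $\pi\iota$ and $g^\flat$ by $\pi_YM(g)\iota_{Y'}$. Then $e_YD^\flat$ denotes $\pi_YM(D)\iota_{Y'}$, and all relations of $Q'$ hold. This model agrees with $M$ on $P$, so $P\to Q'$ is faithful. ∎

A retraction of this kind can be adjoined freely, even when $X$ is finite-dimensional.

**Lemma 7.** *Let $\mathcal V$ be compact closed with zero morphisms. Let $X$ be nondegenerate and let $U$ be any object. There is a faithful symmetric monoidal functor $\mathcal V\to\mathcal W$ such that $U$ is a retract of $X$ in $\mathcal W$.*

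*Proof.* We use morphisms with holes for copies of $\iota:U\to X$ and $\pi:X\to U$. A *network* $Y\to Y'$ consists of a finite set $S$ of $\iota$-holes, a finite set $T$ of $\pi$-holes, and a morphism
$$f:Y\otimes X^{\otimes S}\otimes U^{\otimes T}\to Y'\otimes U^{\otimes S}\otimes X^{\otimes T}$$
of $\mathcal V$. Networks are taken up to renaming of holes. They are composed and tensored on their $Y$-ports, taking disjoint unions of holes. This gives a symmetric monoidal category, in which the networks without holes form $\mathcal V$. The networks $\iota$ and $\pi$ each have one hole, with $f$ a symmetry.

Consider two reductions.

1. If $f=0$ and there are holes, replace the network by the zero network without holes.
2. Suppose $f=f'\otimes1_X$, where the identity wire runs from the $X$-input of $\alpha\in S$ to the $X$-output of $\beta\in T$. Delete $\alpha$ and $\beta$. Replace $f$ by $f'$ with its $U$-output $\alpha$ fed back into its $U$-input $\beta$.

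In the second rule, $f'$ is determined by $f$: plug $\eta$ into $\alpha$ and $\delta$ into $\beta$. Both rules remove holes, so reduction terminates.

We check local confluence. If $f=0$, every reduct is zero and reduces to the zero network without holes. Suppose $f\ne0$, and that rule 2 applies at distinct pairs $(\alpha,\beta)$ and $(\alpha',\beta')$, with remainders $f'$ and $f''$.

If the pairs are disjoint, plug $\eta$ and $\delta$ into the first pair. This shows that $f'$ splits off the second identity wire. So $f=h\otimes1_X\otimes1_X$ for some $h$, and the two reductions commute.

If $\alpha=\alpha'$, let $h$ be $f''$ with $\delta$ plugged into $\beta$. Plugging $\eta$ into $\alpha$ and $\delta$ into $\beta$ shows that $f'=h\otimes\eta$, with $\eta$ at the output $\beta'$. Now plug only $\delta$ into the output $\beta$ of $f$. The two decompositions of $f$ give $h\otimes\delta\eta=h\otimes1_X$. Thus $h=0$ and $f=0$, a contradiction. The case $\beta=\beta'$ is dual.

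By Newman's lemma, normal forms are unique. In particular, distinct networks without holes are not convertible.

Convertibility is a congruence. Indeed, rule 2 persists under composition and tensor, and all zero networks of a given type are convertible. Let $\mathcal W$ be the quotient. The network $\iota\pi$ reduces to $1_U$ by rule 2. ∎

**Proof of Theorem C(i).** Let $P\to\mathcal T$ be the given model, with $X$ nondegenerate. By Proposition 4, it extends to a model of $Q$ in $\mathcal V=\mathrm{Mat}(\mathcal T)$.

The object $X$ remains nondegenerate in $\mathcal V$. To see this, suppose $K\otimes1_X=K\otimes\delta\eta$, and let $h\ne0$ belong to an entry of the matrix $K$. Plugging in $\eta$ and $\delta$ shows that $h\otimes1_X\neq0$. So $h\otimes1_X=h'\otimes\delta\eta$ for some $h'$ in the same entry. Plugging in again gives $h=h'$, and hence $h=0$, a contradiction. Thus $K=0$.

Now apply Lemma 7 and then Lemma 6. ∎

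**Proof of Theorem C(ii).** If the theory proves $x=y$, it is already finitely based. Otherwise, its free algebra $X$ on countably infinitely many generators is countably infinite.

View the theory as a prop $P$ generated by its operations, copying and deleting. This prop is recursively presented, and $X$ is a faithful model in sets. By Proposition 4, the model extends to $Q$. The set $U$ is countably infinite, so we may identify it with $X$ by a bijection, in the spirit of [Kl].

Each new generator with $m$ inputs and $n$ outputs is now an $n$-tuple of $m$-ary operations on $X$. Add symbols for these operations. Read the copying and deleting generators of $P$ as duplication and omission of variables. Each relation of $Q$ then becomes a finite set of identities.

Derivations in $Q$ translate into equational derivations, so these identities imply the original theory. They all hold in the expanded algebra $X$. Any consequence in the original signature therefore holds in the free algebra, and so belongs to the original theory. ∎

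## 6. The calculus of automata

Let $\mathcal L$ be the set of languages over $\Sigma$. The two colours of [PZ23] denote $(\mathcal L,\subseteq)$ and $(\mathcal L,\supseteq)$. Diagrams denote monotone relations, and an identity wire denotes the order itself.

Besides a cup and a cap, the generators impose the following constraints on their inputs $L,L_i$ and outputs $K,K_i$.

| Generator | Constraint |
|---|---|
| copy | $L\subseteq K_1\cap K_2$ |
| merge | $L_1\cup L_2\subseteq K$ |
| delete, create | none |
| letter $a\in\Sigma$ | $La\subseteq K$ |
| white multiplication | $L_1\cap L_2\subseteq K$ |
| white unit | $\Sigma^*\subseteq K$ |
| white comultiplication | $L\subseteq K_1\cup K_2$ |
| white counit | $L\subseteq\varnothing$ |

All of these are MSO-definable over the tree $\Sigma^*$ with successors $w\mapsto wa$. We use three classical facts [Ra, Th]:

- the MSO theory of this tree is decidable;
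- every MSO formula with free set variables is recognised by a nondeterministic parity tree automaton;
- the winner of a parity game has a positional winning strategy.

### Proof of Theorem D(i)

Fix finitely many additional MSO-definable generators and a finite set of sound axioms. We construct a model of the axioms that refutes a valid equation. The use of a large prime goes back to Conway [Co].

For $\mathcal F\subseteq\mathcal L$, restrict both colours and all generating relations to $\mathcal F$. This defines another interpretation $[\![-]\!]_{\mathcal F}$ in monotone relations.

For a diagram $D$, let $\psi_D(\vec K,\vec Z)$ be the conjunction of the constraints of its boxes and wires. Here $\vec K$ labels the boundary and $\vec Z$ labels the internal ports. Then
$$[\![D]\!]=\{\vec K:\psi_D(\vec K,\vec Z)\text{ for some }\vec Z\},$$
$$[\![D]\!]_{\mathcal F}=\{\vec K\text{ in }\mathcal F:\psi_D(\vec K,\vec Z)\text{ for some }\vec Z\text{ in }\mathcal F\}.$$
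In both formulas, $\psi_D$ has its standard meaning.

For each side $D$ of an axiom, choose a parity tree automaton $\mathcal B_D$ for $\psi_D$. Let $m$ be a prime larger than the number of states of each $\mathcal B_D$. Fix a letter $a$.

Call a complete deterministic finite automaton *$m$-free* if no cycle of its transition map for $a$ has length divisible by $m$. Products of $m$-free automata are $m$-free, since cycle lengths in a product are least common multiples. Let $\mathcal F$ be the set of languages accepted by $m$-free automata.

**Claim.** *For each side $D$ of an axiom, $[\![D]\!]_{\mathcal F}$ is the restriction of $[\![D]\!]$ to $\mathcal F$.*

One inclusion is immediate. For the other, let $\vec K\in[\![D]\!]$ have all its components in $\mathcal F$. Taking a product, we obtain one $m$-free automaton $\mathcal A$ whose state after reading a word determines the $\vec K$-label of that word.

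Consider the following game on pairs $(x,y)$ of states of $\mathcal A$ and $\mathcal B_D$. The first player chooses a $\vec Z$-label. She also chooses a transition of $\mathcal B_D$ from $y$ that reads this label together with the $\vec K$-label of $x$. The transition specifies a state $y_\theta$ for each $\theta\in\Sigma$. The second player chooses $\theta$, and play moves to $(x\theta,y_\theta)$. The winning condition is that of $\mathcal B_D$.

The first player wins from the initial pair by following an accepting run on a witness for $\vec K$. So she has a positional winning strategy. The pairs reachable under it form a complete deterministic automaton $\mathcal A'$. The labels she chooses define languages $\vec Z$, each recognised by $\mathcal A'$, such that $\psi_D(\vec K,\vec Z)$ holds.

The projection $\mathcal A'\to\mathcal A$ respects transitions, and its fibres have fewer than $m$ elements. So the length of an $a$-cycle of $\mathcal A'$ is $k$ times the length of an $a$-cycle of $\mathcal A$, for some $1\le k<m$. Hence $\mathcal A'$ is $m$-free and $\vec Z$ lies in $\mathcal F$. This proves the claim.

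By the claim, all the axioms hold under $[\![-]\!]_{\mathcal F}$, and so do all their consequences.

Now let $C_m:I\to I$ be a diagram asserting that there are languages $X_i$, for $i\in\mathbb Z/m$, with
$$\Sigma^*\subseteq\bigcup_iX_i,\qquad X_i\cap X_j\subseteq\varnothing\ \ (i\ne j),\qquad X_ia\subseteq X_{i+1}. \tag{6.1}$$
It is built from the original generators as follows.

- Represent $X_i$ by the wire between a merge and an iterated copy.
- Split the white unit into $m$ wires by white comultiplications, and feed one wire into each merge.
- Feed a copy of $X_i$ through the letter $a$ into the merge for $X_{i+1}$, closing the cycle with a cup and a cap.
- For $i\ne j$, feed copies of $X_i$ and $X_j$ into a white multiplication followed by a white counit.

Partitioning words by length modulo $m$ satisfies (6.1). So the equation $C_m=1_I$ is valid.

Suppose it held under $[\![-]\!]_{\mathcal F}$. Then (6.1) would have a solution in $\mathcal F$. Let $X_i$ be the part containing the empty word. Then $a^n\in X_i$ if and only if $m\mid n$. In any deterministic automaton for $X_i$, the cycle eventually reached by reading powers of $a$ must therefore have length divisible by $m$. This contradicts $X_i\in\mathcal F$. Hence $C_m=1_I$ is not derivable. ∎

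### Proof of Theorem D(ii)

Let $P$ be the prop of original diagrams modulo semantic equality. Equality of two diagrams is an MSO sentence, so $P$ has decidable word problem. By Proposition 4, the semantics extends to a model of $Q$ in monotone relations.

As posets, $\mathcal L^{\mathrm{op}}\cong\mathcal L\cong\mathcal L\times\mathcal L$. So $U$ is a countable disjoint union of points and copies of $\mathcal L$. Since $\mathcal L$ has an infinite antichain, there is an order embedding $\varphi:U\to\mathcal L\times\mathcal L\cong\mathcal L$. The monotone relations
$$\iota=\{(x,K):\varphi(x)\subseteq K\},\qquad \pi=\{(K,x):K\subseteq\varphi(x)\}$$
satisfy $\iota\pi=1_U$. Lemma 6 now gives a finite presentation on the original two colours. It proves every equation of $P$ and is sound for an extension of the original semantics. ∎

By part (i), at least one of the new generators in any such presentation is not MSO-definable.
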